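\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\supp}{\mathop{\mathrm{supp}}\nolimits}
\newcommand{\divergence}{\mathop{\mathrm{div}}\nolimits}
\newcommand{\eps}{\varepsilon}
\newcommand{\der}{\mathrm{d}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\begin{document}

\title{\textbf{\Large Spectral analysis of sheared strips along straight lines}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give short proofs of the four main theorems of Briet, Abdou Soimadou
and Krej\v{c}i\v{r}\'ik on the Dirichlet Laplacian in a sheared strip.
All the lower bounds come from one-dimensional inequalities on straight lines.
In particular, the Hardy inequality for repulsive shearing is obtained
without a ground-state decomposition, a compactness argument
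or a passage from a local to a global estimate.
The proofs also yield an explicit Hardy constant
and an explicit threshold for strong shearing,
and they remove a regularity hypothesis from the criterion for bound states.
\bigskip
\begin{itemize}
\item[\textbf{Keywords:}]
quantum waveguides, shearing, Hardy inequality, essential spectrum.
\item[\textbf{MSC (2020):}]
Primary: 35P15, 81Q10; Secondary: 26D10, 35J05.
\end{itemize}
\end{abstract}

\section{Introduction}

The low-energy behaviour of a quantum particle in a channel
is sensitive to the shape of the channel.
Exner and \v{S}eba~\cite{ES} discovered that a bend can trap the particle.
Ekholm, Kova\v{r}\'ik and Krej\v{c}i\v{r}\'ik~\cite{EKK} showed that
a twist repels it, in the sense that a Hardy inequality holds
at the bottom of the spectrum (see~\cite{BHK} for globally twisted tubes).

Briet, Abdou Soimadou and Krej\v{c}i\v{r}\'ik~\cite{BAK} found
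both effects in a planar model, the \emph{sheared} strip.
Their Hardy inequality was applied to the heat equation by Tich\'y~\cite{Tichy}.
The model was revisited by Briet~\cite{Briet},
and three-dimensional versions were studied in~\cite{Verri,BV}.
The purpose of this note is to show that all the main results of~\cite{BAK}
have short and elementary proofs.

Fix $d>0$ and a locally Lipschitz function $f:\Real\to\Real$,
so that $f'\in L^\infty_\mathrm{loc}(\Real)$.
Conditions on~$f'$ are understood up to null sets.
We study the Dirichlet Laplacian $-\Delta_D^\Omega$ in
$$
  \Omega := \{(x,y)\in\Real^2 : 0 < y-f(x) < d\} \,.
$$
Given a reference slope~$\beta$, we write
$$
  k := \frac{\pi}{d} \,, \qquad
  E_1(\beta) := (1+\beta^2)\,k^2 \,, \qquad
  \eps := f'-\beta \quad \mbox{(for finite $\beta$)} \,.
$$
The four theorems below are numbered as in~\cite{BAK}.
The first one identifies the energies at which the particle can escape to infinity.

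\begin{Theorem}[Essential spectrum]\label{Thm.ess}
Suppose that $f'(x)\to\beta\in\Real\cup\{\pm\infty\}$ as $|x|\to\infty$.
Then $\sigma_\mathrm{ess}(-\Delta_D^\Omega)=[E_1(\beta),\infty)$,
the interval being empty for infinite~$\beta$.
\end{Theorem}

In the other theorems $\beta$~is any real number,
and no limit of~$f'$ is assumed.
When the limit does exist and equals~$\beta$,
the next result produces a discrete eigenvalue.

\begin{Theorem}[Attractive shearing]\label{Thm.disc}
Suppose that $f'^2-\beta^2\in L^1(\Real)$, and that either
\begin{enumerate}
\item[\emph{(i)}] $\int_\Real (f'^2-\beta^2)\,\der x<0$, or
\item[\emph{(ii)}] $\int_\Real (f'^2-\beta^2)\,\der x=0$ and $f'$ is not constant.
\end{enumerate}
Then $\inf\sigma(-\Delta_D^\Omega)<E_1(\beta)$.
\end{Theorem}

In~\cite{BAK}, case~(ii) carries the further hypothesis
$f''\in L^1_\mathrm{loc}(\Real)$, whose necessity is left open there.
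The last two theorems describe situations with no spectrum below~$E_1(\beta)$.

\begin{Theorem}[Strong shearing]\label{Thm.strong}
Let $f'=\beta+\alpha\omega$, where $\alpha\in\Real$ and
$\omega\in L^\infty(\Real)$ vanishes outside $[0,1]$
and satisfies $\omega\geq c_1>0$ on $[0,1]$.
There is $\alpha_0>0$, depending only on $\beta$, $d$ and~$c_1$, such that
$\sigma(-\Delta_D^\Omega)=[E_1(\beta),\infty)$ whenever $|\alpha|\geq\alpha_0$.
\end{Theorem}

\begin{Theorem}[Repulsive shearing]\label{Thm.Hardy}
Suppose that $\beta\eps\geq0$ and that $\eps$ is not the zero function.
Then there is $c>0$ such that
$$
  \int_\Omega|\nabla u|^2 - E_1(\beta)\int_\Omega|u|^2
  \geq c\int_\Omega\frac{|u|^2}{1+x^2}
  \qquad \mbox{for all } u\in H_0^1(\Omega) \,.
$$
\end{Theorem}

Admissible values of~$c$ and~$\alpha_0$ are given
in~\eqref{c} and~\eqref{alpha0}.

The proofs in~\cite{BAK} start by straightening~$\Omega$.
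Theorem~\ref{Thm.Hardy} is derived there from a ground-state decomposition,
the positivity of the first eigenvalue of an auxiliary operator,
a modified Hardy inequality, and a cut-off and interpolation argument.
Theorem~\ref{Thm.ess} uses a localised Weyl criterion in a dual norm,
a fibre decomposition and, for infinite~$\beta$, the Berger--Schechter criterion.
Theorem~\ref{Thm.strong} uses Neumann bracketing
and a theorem on the convergence of eigenvalues under domain perturbations.

We need none of these tools.
We keep the Cartesian coordinates and restrict functions to straight lines.
A line that crosses the strip quickly gives a Poincar\'e inequality.
A line of slope~$\beta$ that leaves the strip gives a Hardy inequality.
Theorem~\ref{Thm.Hardy} holds because the lines of slope~$\beta$
that do not leave are too few to carry the first transverse mode.

Some of the ingredients are borrowed.
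Slicing a waveguide in rotated Cartesian coordinates was used by
Kova\v{r}\'ik and Krej\v{c}i\v{r}\'ik~\cite{KK},
to obtain a local Hardy inequality in a straight strip
with mixed boundary conditions; this is the closest precedent that we know.
Integrating one-dimensional Hardy inequalities over lines
is a classical device~\cite{Davies},
and the gap between the first two transverse eigenvalues
is also used in~\cite{BAK}.
In Section~\ref{Sec.ess}, the cut-off argument is that of Persson~\cite{Persson},
and testing approximate eigenfunctions in the form sense
is an idea found in~\cite{KL,BAK}.
The proof of Theorem~\ref{Thm.disc} follows the scheme of~\cite{BAK},
which goes back to Goldstone and Jaffe~\cite{GJ}.
Our only change there is a different corrector,
which makes the differential equation solved in~\cite{BAK} unnecessary.

Section~\ref{Sec.pre} contains the two estimates along lines.
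Theorems~\ref{Thm.Hardy}, \ref{Thm.ess}, \ref{Thm.disc} and~\ref{Thm.strong}
are proved in Sections~\ref{Sec.Hardy}, \ref{Sec.ess}, \ref{Sec.disc}
and~\ref{Sec.strong}, respectively.

\section{Preliminaries}\label{Sec.pre}

The operator $H:=-\Delta_D^\Omega$ is associated with the form
$\|\nabla u\|^2$ on $H_0^1(\Omega)$,
where $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\Omega)$.
Elements of $H_0^1(\Omega)$ are extended by zero to~$\Real^2$.
By density, lower bounds on the form need only be checked on $C_0^\infty(\Omega)$.
We put
$$
  t := y-f(x) \,, \qquad \rho := (1+x^2)^{-1/2} \,, \qquad
  \partial_e := e\cdot\nabla \quad (e\in\Real^2) \,,
$$
so that $\Omega=\{0<t<d\}$. For finite~$\beta$ we also put
$$
  \gamma := 1+\beta^2 \,, \qquad
  \tau := (1,\beta) \,, \qquad
  \nu := (-\beta,1) \,, \qquad
  q[u] := \|\nabla u\|^2-\gamma k^2\|u\|^2 \,.
$$
Since $\tau\cdot\nu=0$ and $|\tau|^2=|\nu|^2=\gamma$,
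\begin{equation}\label{rotation}
  \gamma\, q[u] = \|\partial_\tau u\|^2+\|\partial_\nu u\|^2-\gamma^2k^2\|u\|^2 \,.
\end{equation}

We use the one-dimensional inequalities of Poincar\'e and Hardy,
\begin{align}
  \int_0^\ell|\phi'|^2 &\geq \frac{\pi^2}{\ell^2}\int_0^\ell|\phi|^2
  && \mbox{if } \phi\in H_0^1((0,\ell)) \,, \label{Poincare}
  \\
  \int_\Real|\phi'|^2 &\geq \frac14\int_\Real\frac{|\phi(x)|^2}{(x-x_0)^2}\,\der x
  && \mbox{if } \phi\in H^1(\Real) \mbox{ and } \phi(x_0)=0 \,. \label{Hardy1D}
\end{align}

Let $e=(e_1,e_2)\neq0$.
An \emph{$e$-segment} is a set $\{z+re: r\in I\}$ with $z\in\Real^2$ and $I$ an interval,
and its \emph{$e$-length} is~$|I|$.
An \emph{$e$-chord} of an open set~$U$ is a maximal $e$-segment contained in~$U$.

\begin{Lemma}[Crossing lines]\label{Lem.chord}
Let $m>0$.
\begin{enumerate}
\item[\emph{(a)}]
If $e_2-e_1f'\geq m$ along an $e$-segment contained in~$\Omega$,
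or $e_2-e_1f'\leq -m$ along it, then its $e$-length is at most $d/m$.
\item[\emph{(b)}]
If all $e$-chords of an open set $U\subset\Omega$ have $e$-length at most $d/m$,
then $\|\partial_e u\|\geq mk\|u\|$ for all $u\in C_0^\infty(U)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The function $r\mapsto t(z+re)$ is locally Lipschitz,
has derivative $e_2-e_1f'$, and takes values in $(0,d)$ on the segment.
This gives~(a).
For~(b), apply~\eqref{Poincare} to $r\mapsto u(z+re)$ on each chord
and integrate over the lines parallel to~$e$.
\end{proof}

For the second estimate, take $\beta\in\Real$ and $a<b$, and set
\begin{equation}\label{delta}
  R := \max\{|a|,|b|\} \,, \qquad
  \delta := \min\left\{d,\ \Big|\int_a^b\eps\,\der x\Big|\right\} .
\end{equation}
Let~$\Lambda$ be the union of the lines of slope~$\beta$
whose points over $x=a$ and over $x=b$ both belong to~$\Omega$.

\begin{Lemma}[Leaving lines]\label{Lem.leave}
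Every vertical section of~$\Lambda$ is an open interval of length $d-\delta$
(empty if $\delta=d$). Moreover, for all $u\in C_0^\infty(\Omega)$,
$$
  \|\rho u\|_{L^2(\Omega\setminus\Lambda)}
  \leq 2\sqrt{1+R^2}\ \|\partial_\tau u\| \,.
$$
\end{Lemma}
\begin{proof}
Put $g(x):=f(x)-\beta x$, so that $g'=\eps$.
The line $y=\beta x+\eta$ lies in~$\Lambda$ exactly when~$\eta$ belongs to
$(g(a),g(a)+d)\cap(g(b),g(b)+d)$, an interval of length $d-\delta$.
For any other~$\eta$, the function $\phi(x):=u(x,\beta x+\eta)$
vanishes at some $x_0\in\{a,b\}$.
As $(x-x_0)^2\leq(1+R^2)(1+x^2)$, inequality~\eqref{Hardy1D} gives
$\int_\Real\rho^2|\phi|^2\leq4(1+R^2)\int_\Real|\phi'|^2$.
Now note that $\phi'=\partial_\tau u$ and integrate over these~$\eta$.
\end{proof}

\section{The Hardy inequality}\label{Sec.Hardy}

Let $\chi(s):=\sqrt{2/d}\,\sin(ks)$, and let~$P$ be the orthogonal projection
onto this mode in each vertical section of~$\Omega$:
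$$
  (Pu)(x,y) := \chi(t)\int_0^d\chi(s)\,u(x,f(x)+s)\,\der s \,.
$$
Computing the gradient in the frames $\{\tau,\nu\}$ and $\{(1,0),(0,1)\}$
gives two lower bounds on~$q$.

\begin{Lemma}\label{Lem.two}
If $\beta\eps\geq0$, then for all $u\in C_0^\infty(\Omega)$,
$$
  q[u]\geq\gamma^{-1}\|\partial_\tau u\|^2
  \qquad\mbox{and}\qquad
  q[u]\geq 3k^2\|u-Pu\|^2 \,.
$$
\end{Lemma}
\begin{proof}
Since $1+\beta f'\geq\gamma$, Lemma~\ref{Lem.chord} with $e=\nu$ yields
$\|\partial_\nu u\|\geq\gamma k\|u\|$.
The first bound follows from~\eqref{rotation}.

Next, $\|\partial_xu\|^2\geq\beta^2k^2\|u\|^2$.
This is trivial for $\beta=0$.
Otherwise $f'$~has the sign of~$\beta$ and $|f'|\geq|\beta|$,
so Lemma~\ref{Lem.chord} applies with $e=(1,0)$.
Expanding~$u$ in the functions $\sin(jkt)$, $j\geq1$, on each vertical section,
we also get
$$
  \|\partial_yu\|^2 \geq k^2\|Pu\|^2+4k^2\|u-Pu\|^2
  = k^2\|u\|^2+3k^2\|u-Pu\|^2 \,.
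$$
The sum of these two inequalities is the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.Hardy}]
Since $\eps\neq0$, we can choose $a<b$ so that $\delta>0$ in~\eqref{delta}.
A subinterval of $(0,d)$ of length at most $d-\delta$ misses either
$(0,\delta/2)$ or $(d-\delta/2,d)$.
By the symmetry of~$\chi$, the integral of~$\chi^2$ over it is at most
$$
  \theta^2 := \int_{\delta/2}^d\chi(s)^2\,\der s < 1
  \qquad (\theta>0) \,.
$$
Let $u\in C_0^\infty(\Omega)$.
On each vertical section, $\rho$~is constant and $Pu$ is a multiple of~$\chi(t)$.
The first part of Lemma~\ref{Lem.leave} therefore gives
$\|\rho Pu\|_{L^2(\Omega\cap\Lambda)}\leq\theta\|\rho Pu\|\leq\theta\|\rho u\|$.
By the triangle inequality, $\rho\leq1$,
and Lemmas~\ref{Lem.leave} and~\ref{Lem.two},
\begin{align*}
  \|\rho u\|
  &\leq \|\rho u\|_{L^2(\Omega\setminus\Lambda)}
  + \|u-Pu\| + \|\rho Pu\|_{L^2(\Omega\cap\Lambda)}
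  \\
  &\leq \left(2\sqrt{\gamma(1+R^2)}+\frac{1}{\sqrt3\,k}\right)\sqrt{q[u]}
  + \theta\,\|\rho u\| \,.
\end{align*}
Moving the last term to the left, we obtain $q[u]\geq c\,\|\rho u\|^2$ with
\begin{equation}\label{c}
  c := (1-\theta)^2\left(2\sqrt{\gamma(1+R^2)}+\frac{1}{\sqrt3\,k}\right)^{-2} .
\end{equation}
This is the assertion.
\end{proof}

\section{The essential spectrum}\label{Sec.ess}

We prove the two inclusions of Theorem~\ref{Thm.ess} separately.
The first argument covers finite and infinite~$\beta$ at once.

\subsection{Below the threshold}

Take any $m\in(0,|\beta|)$, or $m:=0$ if $\beta=0$.
If $m>0$, choose $x_1>0$ so that $f'$ has the sign of~$\beta$
and $|f'|\geq m$ for $|x|>x_1$; if $m=0$, put $x_1:=1$.
Apply Lemma~\ref{Lem.chord} to $U:=\Omega\cap\{|x|>x_1\}$,
with $e=(0,1)$ and, if $m>0$, also with $e=(1,0)$. This gives
\begin{equation}\label{outside}
  \|\nabla u\|^2\geq(1+m^2)\,k^2\|u\|^2
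  \qquad\mbox{for all } u\in H_0^1(U) \,.
\end{equation}

Let $\lambda\in\sigma_\mathrm{ess}(H)$.
By Weyl's criterion, there are normalised~$u_n$ in the domain of~$H$
such that $u_n\to0$ weakly and $\|(H-\lambda)u_n\|\to0$.
In particular, $\|\nabla u_n\|^2\to\lambda$.
A bounded subset of $H^1(\Real^2)$ is relatively compact in~$L^2$
of any bounded set (Rellich's theorem),
so $u_n\to0$ in~$L^2$ of $\Omega\cap\{|x|<x_1+2\}$.
Let $\zeta=\zeta(x)\in[0,1]$ be smooth,
equal to~$0$ for $|x|\leq x_1+1$ and to~$1$ for $|x|\geq x_1+2$.
Then $\zeta u_n\in H_0^1(U)$, $\|\zeta u_n\|\to1$, and
$$
  \|\nabla(\zeta u_n)\|\leq\|\nabla u_n\|+\|\zeta'u_n\|\longrightarrow\sqrt\lambda \,.
$$
By~\eqref{outside}, $\lambda\geq(1+m^2)k^2$.
Letting $m\to|\beta|$, we conclude that $\lambda\geq E_1(\beta)$.
For infinite~$\beta$ this means that no such~$\lambda$ exists.

\subsection{Above the threshold}

Now let $\beta$ be finite and $\lambda:=\gamma(k^2+p^2)$ with $p\in\Real$.
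Fix a non-zero $\varphi\in C_0^\infty((1,2))$ and define on~$\Omega$
\begin{gather*}
  W_n := n^{-1/2}\varphi(x/n)\,e^{ip(x+\beta y)} \,, \qquad
  u_n := W_n\sin kt \,,
  \\
  F_n := W_n\,(ip\,\tau\sin kt+k\,\nu\cos kt) \,.
\end{gather*}
These functions are Lipschitz with bounded support.
Since $u_n$ vanishes on~$\partial\Omega$, it lies in $H_0^1(\Omega)$.
The norms $\|W_n\|$ and $\|u_n\|$ are positive and independent of~$n$.

Write $A_n\approx B_n$ if $\|A_n-B_n\|\to0$.
Clearly $\nabla W_n\approx ip\,\tau W_n$.
Also $W_n\nabla t\approx W_n\nu$,
because $\nabla t=\nu-(\eps,0)$ and $\eps$ vanishes at infinity.
Hence $\nabla u_n\approx F_n$ and
\begin{align*}
  \divergence F_n
  &= \nabla W_n\cdot(ip\,\tau\sin kt+k\,\nu\cos kt)
  + W_n\nabla t\cdot(ipk\,\tau\cos kt-k^2\nu\sin kt)
  \\
  &\approx -\gamma p^2u_n-\gamma k^2u_n = -\lambda u_n \,.
\end{align*}

Suppose that $\lambda\notin\sigma(H)$.
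Then $v_n:=(H-\lambda)^{-1}u_n$ is bounded in $L^2(\Omega)$.
It is also bounded in $H_0^1(\Omega)$,
as $\|\nabla v_n\|^2=\lambda\|v_n\|^2+(v_n,u_n)$.
Using $(\nabla v_n,F_n)=-(v_n,\divergence F_n)$, we find
\begin{align*}
  \|u_n\|^2 &= (\nabla v_n,\nabla u_n)-\lambda(v_n,u_n)
  \\
  &= (\nabla v_n,\nabla u_n-F_n)-(v_n,\divergence F_n+\lambda u_n)
  \longrightarrow 0 \,,
\end{align*}
a contradiction. Thus $[E_1(\beta),\infty)\subset\sigma(H)$.
This interval has no isolated points,
so it lies in $\sigma_\mathrm{ess}(H)$. Theorem~\ref{Thm.ess} is proved.
\qed

\section{Existence of bound states}\label{Sec.disc}

By the variational principle, it suffices to find a function
in $H_0^1(\Omega)$ on which~$q$ is negative.
We use only the first two transverse modes.

\begin{proof}[Proof of Theorem~\ref{Thm.disc}]
Take $\varphi\in C_0^\infty(\Real)$ with $0\leq\varphi\leq1$
and $\varphi=1$ on $[-1,1]$.
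Put $\varphi_n(x):=\varphi(x/n)$ and $u_n:=\varphi_n\sin kt\in H_0^1(\Omega)$.
Then
$$
  \nabla u_n=(\varphi_n'\sin kt-kf'\varphi_n\cos kt,\ k\varphi_n\cos kt) \,.
$$
Integrating first in~$y$ and then using dominated convergence, we get
$$
  q[u_n] = \frac d2\int_\Real
  \left[\varphi_n'^2+k^2(f'^2-\beta^2)\varphi_n^2\right]\der x
  \longrightarrow \frac{dk^2}{2}\int_\Real(f'^2-\beta^2)\,\der x \,.
$$
This settles case~(i).

In case~(ii), $q[u_n]\to0$.
Since the distributional derivative of~$f'$ is not zero,
there is a real $\xi\in C_0^\infty(\Real)$ with $\int_\Real f'\xi'\neq0$.
Put $v:=\xi(x)\sin2kt\in H_0^1(\Omega)$,
and let~$n$ be so large that $\varphi_n=1$ near $\supp\xi$.
The products $\sin kt\sin2kt$ and $\cos kt\cos2kt$
have zero integral over $0<t<d$,
so only one term survives in the sesquilinear form:
$$
  q(u_n,v) = -k\int_\Real f'\xi'\,\der x\int_0^d\cos kt\,\sin2kt\,\der t
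  = -\frac43\int_\Real f'\xi'\,\der x \,.
$$
Consequently, for real~$\mu$,
$$
  \lim_{n\to\infty}q[u_n+\mu v]
  = -\frac{8\mu}{3}\int_\Real f'\xi'\,\der x+\mu^2q[v] \,,
$$
which is negative for small~$\mu$ of the appropriate sign.
\end{proof}

\section{Strong shearing}\label{Sec.strong}

In the setting of Theorem~\ref{Thm.strong},
the essential spectrum is $[E_1(\beta),\infty)$ by Theorem~\ref{Thm.ess},
so we only have to show that $q\geq0$.
If $\alpha\beta\geq0$, this follows from Lemma~\ref{Lem.two};
in particular any~$\alpha_0$ will do when $\beta=0$.
For $\beta\neq0$ set
\begin{equation}\label{alpha0}
  \alpha_0 := \frac{\gamma+|\beta|d+32\gamma^3k^2L}{c_1|\beta|} \,,
  \qquad L := 1+\Big(1+\frac d2\Big)^2 ,
\end{equation}
and assume that $\alpha\beta<0$ and $|\alpha|\geq\alpha_0$.
Then $m:=c_1|\alpha\beta|-\gamma$ satisfies
$$
  m>|\beta|d \qquad\mbox{and}\qquad m\geq32\gamma^3k^2L \,.
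$$
Let $u\in C_0^\infty(\Omega)$.
We show that what is lost in the direction~$\nu$ in~\eqref{rotation}
is recovered in the direction~$\tau$.

\subsection{The transverse loss}

In the slab $S:=\{0\leq x\leq1\}$ we have $1+\beta f'\leq-m$,
while $1+\beta f'=\gamma$ outside it.
Let~$J$ be a $\nu$-chord of~$\Omega$.
By Lemma~\ref{Lem.chord}(a), the segment $J\cap S$ has $\nu$-length at most $d/m$.
Its horizontal extent is then at most $|\beta|d/m<1$,
so~$J$ does not cross the slab.
Hence $J\setminus S$ is a single segment, possibly empty.
By the same lemma, it has $\nu$-length at most $d/\gamma$,
and so horizontal extent at most $|\beta|d/\gamma\leq d/2$.

If $J$ meets~$S$, it follows that its $\nu$-length is at most $d/\gamma+d/m$
and that $|x|\leq1+d/2$ on~$J$, whence $L\rho^2\geq1$ there.
By~\eqref{Poincare} and $(1+s)^{-2}\geq1-2s$ for $s\geq0$,
$$
  \int_J|\partial_\nu u|^2
  \geq \frac{\gamma^2k^2}{(1+\gamma/m)^2}\int_J|u|^2
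  \geq \gamma^2k^2\int_J|u|^2-\frac{2\gamma^3k^2L}{m}\int_J\rho^2|u|^2 \,.
$$
If $J$ misses~$S$, its $\nu$-length is at most $d/\gamma$,
and the resulting bound holds even without the last term.
Integration over the lines parallel to~$\nu$ gives
\begin{equation}\label{loss}
  \|\partial_\nu u\|^2-\gamma^2k^2\|u\|^2\geq-\frac1{16}\,\|\rho u\|^2 \,.
\end{equation}

\subsection{The longitudinal gain}

Apply Lemma~\ref{Lem.leave} with $a=0$ and $b=1$.
Since $|\int_0^1\eps\,\der x|\geq c_1|\alpha|>m/|\beta|>d$,
the set~$\Lambda$ is empty,
and therefore $\|\partial_\tau u\|^2\geq\frac18\|\rho u\|^2$.
Together with~\eqref{rotation} and~\eqref{loss}, this yields
$$
  q[u]\geq\frac{1}{16\gamma}\,\|\rho u\|^2 \geq 0 \,.
$$
This proves Theorem~\ref{Thm.strong}, and shows in addition
that a Hardy inequality holds in the strongly sheared strip.
\qed

\begin{thebibliography}{99}

\bibitem{BV}
D.~C.~S. Bello and A.~A. Verri,
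\emph{Spectral analysis in broken sheared waveguides},
arXiv:2203.16591.

\bibitem{Briet}
Ph.~Briet,
\emph{A model of sheared nanoribbons},
Nanosystems: Phys. Chem. Math. \textbf{13} (2022), 12--16.

\bibitem{BAK}
Ph.~Briet, H.~Abdou Soimadou and D.~Krej\v{c}i\v{r}\'ik,
\emph{Spectral analysis of sheared nanoribbons},
Z. Angew. Math. Phys. \textbf{70} (2019); arXiv:1807.10006.

\bibitem{BHK}
Ph.~Briet, H.~Hammedi and D.~Krej\v{c}i\v{r}\'ik,
\emph{Hardy inequalities in globally twisted waveguides},
Lett. Math. Phys. \textbf{105} (2015), 939--958.

\bibitem{Davies}
E.~B. Davies,
\emph{Heat kernels and spectral theory},
Cambridge University Press, 1989.

\bibitem{EKK}
T.~Ekholm, H.~Kova\v{r}\'ik and D.~Krej\v{c}i\v{r}\'ik,
\emph{A Hardy inequality in twisted waveguides},
Arch. Ration. Mech. Anal. \textbf{188} (2008), 245--264.

\bibitem{ES}
P.~Exner and P.~\v{S}eba,
\emph{Bound states in curved quantum waveguides},
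J. Math. Phys. \textbf{30} (1989), 2574--2580.

\bibitem{GJ}
J.~Goldstone and R.~L. Jaffe,
\emph{Bound states in twisting tubes},
Phys. Rev. B \textbf{45} (1992), 14100--14107.

\bibitem{KK}
H.~Kova\v{r}\'ik and D.~Krej\v{c}i\v{r}\'ik,
\emph{A Hardy inequality in a twisted Dirichlet--Neumann waveguide},
Math. Nachr. \textbf{281} (2008), 1159--1167.

\bibitem{KL}
D.~Krej\v{c}i\v{r}\'ik and Z.~Lu,
\emph{Location of the essential spectrum in curved quantum layers},
J. Math. Phys. \textbf{55} (2014), 083520.

\bibitem{Persson}
A.~Persson,
\emph{Bounds for the discrete part of the spectrum
of a semi-bounded Schr\"odinger operator},
Math. Scand. \textbf{8} (1960), 143--153.

\bibitem{Tichy}
M.~Tich\'y,
\emph{The asymptotic behaviour of the heat equation in a sheared unbounded strip},
arXiv:2006.05867.

\bibitem{Verri}
A.~A. Verri,
\emph{Spectrum of the Dirichlet Laplacian in waveguides with parallel cross-sections},
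arXiv:2005.04772.

\end{thebibliography}

\end{document}
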